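\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\gS}{\langle S\rangle}

\begin{document}

\title[A short proof of Wang's rigidity theorem]{A short proof of Wang's rigidity theorem for non-hyperbolic toral actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Wang extended Berend's theorem on $\bZ^r$-actions by toral automorphisms to partial orbits, in which only elements that are nearly isometric along prescribed eigenspaces may be applied. Under rank and irreducibility hypotheses, such an orbit is dense unless its initial point differs from a torsion point by a vector in the central directions. We give a short, self-contained proof of the full theorem. Its tools are linear algebra, compactness and the pigeonhole principle. Unlike the original proof, it needs neither minimal sets nor the theory of unit equations.
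\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

Furstenberg \cite{F67} proved that every irrational point of $\bR/\bZ$ has a dense orbit under the multiplicative semigroup generated by $2$ and $3$. An elementary proof was later found by Boshernitzan \cite{Bo94}. Berend \cite{B83} determined which commutative semigroups of endomorphisms of $\bT^d=\bR^d/\bZ^d$ behave in the same way.

Call an automorphism of $\bT^d$ {\it irreducible} if its only invariant subtori are $\{0\}$ and $\bT^d$, and {\it totally irreducible} if all its non-zero powers are irreducible. For groups of automorphisms, Berend's work gives the following.

\begin{theorem}[\cite{B83}]\label{Berend}
Let $r\geq2$, and let $\alpha:\bfn\mapsto\alpha^\bfn$ embed $\bZ^r$ in $\GL(d,\bZ)$. Suppose that some $\alpha^\bfn$ is totally irreducible, and that each common eigenvector in $\bC^d$ is expanded by some element of the action. Then every irrational point of $\bT^d$ has a dense orbit.
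\end{theorem}

Wang \cite{W12} described what remains true without the expansion hypothesis. He also allowed the acting group to be cut down to a thin neighborhood of a subspace of $\bR^r$, which is usually not a subgroup. His result, Theorem \ref{main} below, is an ingredient in the classification of topological self-joinings by Lindenstrauss and Wang \cite{LW12}.

The purpose of this paper is to prove Wang's theorem by a short elementary argument. No result of the papers just mentioned is assumed. We begin by fixing coordinates.

\subsection{The number field of the action}\label{field}

Throughout, as in \cite{W12}, $\alpha$ is an embedding of $\bZ^r$ in $\GL(d,\bZ)$ whose image contains an irreducible automorphism. The following description of such actions is standard; see \cite{S95} for the general theory.

Let $K$ be the commutative $\bQ$-algebra of matrices generated by $\alpha(\bZ^r)$. Subtori correspond to subspaces of $\bQ^d$, so $\bQ^d$ is a simple faithful $K$-module. Hence $K$ is a field and $\bQ^d$ is one-dimensional over it. Identifying $\bQ^d$ with $K$, we obtain
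\[\bR^d=K\otimes_\bQ\bR=\bigoplus_{i\in I}V_i.\]
Here $I$ indexes the embeddings $\sigma_i:K\to\bC$ up to complex conjugation, $V_i$ is $\bR$ or $\bC$ according as $\sigma_i$ is real or not, and $\theta\in K$ acts on $V_i$ as multiplication by $\sigma_i(\theta)$. Put $\zeta_i^\bfn=\sigma_i(\alpha^\bfn)$. The {\it Lyapunov functional} $\lambda_i\in(\bR^r)^*$ is the linear extension of $\bfn\mapsto\log|\zeta_i^\bfn|$.

Since $K$ is a field, each $\sigma_i$ is injective, and $|\det\alpha^\bfn|=1$, we have:
\begin{itemize}
\item[(A)] the matrix $\alpha^\bfm-\alpha^\bfn$ is non-singular whenever $\bfm\neq\bfn$;
\item[(B)] a non-zero vector of $\bQ^d$ has a non-zero component in every $V_i$;
\item[(C)] $\sum_{i\in I}(\dim_\bR V_i)\lambda_i=0$.
\end{itemize}
No further number theory will be needed.

\subsection{Notations}

Write $X=\bT^d$, and let $\pi:\bR^d\to X$ be the projection. For $D\subset\bZ^r$ and $A\subset X$, let $D.A=\{\alpha^\bfn x:\bfn\in D,\ x\in A\}$ and $D.x=D.\{x\}$.

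Fix a subset $S\subset I$, possibly empty. Let $L_S$ be the real span of $\{\lambda_i:i\in S\}$, let $P_S\subset\bR^r$ be the common kernel of these functionals, and set
\[\gS=\{i\in I:\lambda_i\in L_S\},\qquad V_{\gS}=\bigoplus_{i\in\gS}V_i.\]
A linear functional belongs to $L_S$ exactly when it vanishes on $P_S$. The $\alpha$-invariant subgroup
\[Z=\pi(\bQ^d+V_{\gS})\]
of $X$ consists of what Wang calls the {\it $V_{\gS}$-translated torsion points}.

\begin{definition}
For $\epsilon>0$, define subsets $U_\epsilon\subset G_\epsilon\subset B_\epsilon$ of $\bZ^r$ by
\begin{align*}
B_\epsilon&=\{\bfn\in\bZ^r:|\lambda_i(\bfn)|<\epsilon\text{ for all }i\in S\},\\
G_\epsilon&=\{\bfn\in B_\epsilon:|\Arg\zeta_i^\bfn|<\epsilon\text{ for all }i\in I\},\\
U_\epsilon&=\{\bfn\in G_\epsilon:\alpha^\bfn\text{ fixes each torsion point of order}\leq1/\epsilon\},
\end{align*}
where $\Arg$ is the principal value of the argument.
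\end{definition}

\subsection{The main result}

We shall prove both forms of the main theorem stated in \cite[\S1.5]{W12}.

\begin{theorem}[Wang]\label{main}
Let $\alpha$ be as in \S\ref{field}, and suppose that $S\subset I$ satisfies:
\begin{enumerate}
\item $\dim L_S\leq r-2$;
\item for every $\epsilon>0$, there is $\bfn\in B_\epsilon$ with $\alpha^\bfn$ totally irreducible.
\end{enumerate}
Then the following hold for every $x\in X$.
\begin{enumerate}
\item[(i)] For each $\epsilon>0$, the set $B_\epsilon.x$ is dense in $X$ if and only if $x\notin Z$.
\item[(ii)] The set $\bigcap_{\epsilon>0}\overline{G_\epsilon.x}$ is $X$ if $x\notin Z$, and is a finite subset of $Z$ if $x\in Z$.
\end{enumerate}
\end{theorem}

Wang states (i) both on $\bT^d$ and on an isomorphic quotient of $K\otimes_\bQ\bR$; we have identified the two. Theorem \ref{Berend} is the case in which $S=\emptyset$ and no $\lambda_i$ is zero. Hypotheses (1) and (2) are in force from now on.

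The substance of Theorem \ref{main} is contained in the next statement, which is the one we prove directly.

\begin{theorem}\label{main'}
If $x\notin Z$, then $U_\epsilon.x$ is dense in $X$ for every $\epsilon>0$.
\end{theorem}

This could also be deduced from Theorem \ref{main} by passing to subgroups of finite index. Its advantage lies in the proof: as $\epsilon\to0$, the elements of $U_\epsilon$ asymptotically fix every point of $Z$.

\subsection{Relation to earlier proofs}

The only previous proof of Theorem \ref{main} known to us is the one in \cite{W12}. We keep its general plan, which goes back to Furstenberg and Berend. One first treats sets that accumulate at the origin, and then reaches an arbitrary orbit through its difference set. From \cite{W12} we also take the idea of intersecting orbit closures over all $\epsilon$, and that of concentrating on one coarse Lyapunov subspace. Lemmas \ref{cover}(ii) and \ref{two} are versions of steps in that paper. The simplifications are as follows.

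\begin{itemize}
\item Building the torsion condition into $U_\epsilon$ makes the limit sets equivariant under translation by $Z$. This lets us finish with the inductive argument that Boshernitzan \cite{Bo94} used on the circle. Compatible cosets, minimal sets, their decomposition under subgroups of finite index, and the disjointness argument \cite[\S2, \S4.1]{W12} are not needed.
\item Concentration is achieved in one step, by expanding in an explicit direction (Lemma \ref{concentrate}). This replaces the successive elimination of exponents in \cite[\S3.2]{W12}.
\item A second use of the same lemma produces an infinite arithmetic progression (Lemma \ref{progression}), in the spirit of Furstenberg's use of non-lacunarity. This replaces the construction of lines by one-parameter subgroups and second order estimates in \cite[\S3.3]{W12}.
\item Density follows by induction on the dimension of a subtorus (Lemma \ref{tori}). At this point \cite[\S3.4]{W12} invokes the theorem of Evertse, Schlickewei and Schmidt \cite{ESS02} on unit equations, which rests on the Subspace Theorem. We use only the familiar fact that dimension increases in a limit of distinct subtori; compare \cite[Lemma 4.7]{B83} and \cite{CLS25}.
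\end{itemize}

\section{The sets $U_\epsilon$ and their limit sets}

\subsection{A covering property}

The sets $U_\epsilon$ contain $0$, are symmetric, increase with $\epsilon$, and satisfy $U_\epsilon+U_\delta\subset U_{\epsilon+\delta}$. By continuity,
\begin{equation}\label{compose}
U_\delta.\overline{U_\epsilon.A}\subset\overline{U_{\epsilon+\delta}.A}\qquad\text{for all }A\subset X.
\end{equation}

\begin{lemma}\label{cover}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] For each $R>0$, there is a finite set $F\subset\bZ^r$ with $B_R\subset F+U_\epsilon$.
\item[(ii)] There is $C=C(\epsilon)$ such that every point of $P_S$ is within distance $C$ of $U_\epsilon$. In particular, $U_\epsilon$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\bfn\in B_R$, the numbers $\lambda_i(\bfn)$, $i\in S$, lie in $[-R,R]$, and the numbers $\zeta_i^\bfn/|\zeta_i^\bfn|$, $i\in I$, lie on the unit circle. Moreover, $\alpha^\bfn$ permutes the finite set of torsion points of order at most $1/\epsilon$. Cut the interval and the circle into finitely many pieces of length less than $\epsilon$, and sort the elements of $B_R$ by the pieces in which these numbers lie and by the permutation. Two elements of the same class differ by an element of $U_\epsilon$. Let $F$ contain one element of each class.

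(ii) Every point of $P_S$ is within distance $\sqrt r$ of a point of $\bZ^r$, and all the lattice points so obtained lie in a single $B_R$. Now apply (i). The last assertion holds because $\dim P_S\geq2$ by hypothesis (1).
\end{proof}

\subsection{Basic properties of limit sets}

\begin{definition}
The {\bf limit set} of $x\in X$ is $\Omega(x)=\bigcap_{\epsilon>0}\overline{U_\epsilon.x}$.
\end{definition}

It is a closed set containing $x$. Its points are the limits of the convergent sequences $\alpha^{\bfn_k}x$ with $\bfn_k\in U_{1/k}$. Theorem \ref{main'} asserts that $\Omega(x)=X$ for $x\notin Z$.

If $\bfn_k\in G_{1/k}$, then $\lambda(\bfn_k)\to0$ for every $\lambda\in L_S$. Thus $\zeta_i^{\bfn_k}\to1$ for $i\in\gS$, that is,
\begin{equation}\label{central}
\alpha^{\bfn_k}v\to v\qquad\text{for all }v\in V_{\gS}.
\end{equation}

\begin{lemma}\label{limit}
Let $x\in X$.
\begin{enumerate}
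\item[(i)] If $y\in\Omega(x)$, then $\Omega(y)\subset\Omega(x)$.
\item[(ii)] If $z\in Z$, then $\Omega(x+z)=\Omega(x)+z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $\overline{U_\epsilon.y}\subset\overline{U_{2\epsilon}.x}$ for all $\epsilon$, by (\ref{compose}). For (ii), take any sequence $\bfn_k\in U_{1/k}$. A given torsion point is fixed by $\alpha^{\bfn_k}$ for large $k$, so (\ref{central}) gives $\alpha^{\bfn_k}z\to z$. Hence $\alpha^{\bfn_k}x\to y$ if and only if $\alpha^{\bfn_k}(x+z)\to y+z$.
\end{proof}

\section{Sets that accumulate at the origin}

This section proves the following proposition.

\begin{proposition}\label{key}
Suppose that $A\subset X$ contains a sequence of points $\pi(v_k)$, where $v_k\in\bR^d\setminus V_{\gS}$ and $v_k\to0$. Then $U_\epsilon.A$ is dense in $X$ for every $\epsilon>0$.
\end{proposition}

\subsection{Expansion in a single direction}

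For $i\notin\gS$, the restriction of $\lambda_i$ to $P_S$ is non-zero. Using the Euclidean inner product, write
\[\lambda_i(\eta)=c_i\,(u_i\cdot\eta)\qquad\text{for }\eta\in P_S,\]
where $c_i>0$ and $u_i\in P_S$ is a unit vector. The {\it coarse Lyapunov subspaces} are the $\alpha$-invariant spaces
\[W_j=\bigoplus_{i\notin\gS,\ u_i=u_j}V_i,\qquad j\notin\gS.\]
Since $\lambda_i(u_j)>0$ whenever $V_i\subset W_j$, property (C) shows that $W_j$ omits at least one $V_i$. By (B),
\begin{equation}\label{irrational}
W_j\cap\bQ^d=\{0\}.
\end{equation}

\begin{lemma}\label{concentrate}
Let $\epsilon>0$, and let $v_k\in\bR^d\setminus V_{\gS}$ tend to $0$. After passing to a subsequence, there are $\bfn_k\in U_\epsilon$ such that $\alpha^{\bfn_k}v_k$ converges to a non-zero vector in some $W_j$.
\end{lemma}

\begin{proof}
Denote by $v_{k,i}$ the component of $v_k$ in $V_i$. Let $t_k$ be the largest real number such that
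\begin{equation}\label{time}
|v_{k,i}|\leq e^{-c_it_k}\qquad\text{for all }i\notin\gS.
\end{equation}
It exists because $v_k\notin V_{\gS}$, and $t_k\to\infty$ because $v_k\to0$. Along a subsequence, equality holds in (\ref{time}) at a fixed index $j$. By Lemma \ref{cover}(ii), choose $\bfn_k\in U_\epsilon$ within distance $C$ of $t_ku_j$.

Up to a factor bounded between two positive constants, the $V_i$ component of $\alpha^{\bfn_k}v_k$ has length $e^{\lambda_i(t_ku_j)}|v_{k,i}|$. For $i\in\gS$ this is $|v_{k,i}|$, which tends to $0$. For $i\notin\gS$,
\[e^{\lambda_i(t_ku_j)}|v_{k,i}|\leq e^{-c_it_k(1-u_i\cdot u_j)},\]
with equality when $i=j$. The right-hand side is $1$ if $u_i=u_j$. Otherwise it tends to $0$, since distinct unit vectors have inner product less than $1$. So the sequence $\alpha^{\bfn_k}v_k$ is bounded, and each of its limit points lies in $W_j$ and has a non-zero component in $V_j$.
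\end{proof}

\subsection{Existence of an infinite arithmetic progression}

The next lemma is the only place where the full strength of hypothesis (1) is used.

\begin{lemma}\label{progression}
Let $v\in W_j\setminus\{0\}$ and $\epsilon>0$. Then $\overline{U_\epsilon.\pi(v)}$ contains a translate of a subtorus of positive dimension.
\end{lemma}

\begin{proof}
As $\dim P_S\geq2$, the functional $\lambda_j$ vanishes on a line in $P_S$. For each $k\geq1$, Lemma \ref{cover}(ii) gives infinitely many elements of $U_{1/(2k)}$ within bounded distance of this line, and $\lambda_j$ is bounded on them. Subtracting two of them with close values of $\lambda_j$, we obtain
\[\bfm_k\in U_{1/k}\setminus\{0\}\quad\text{with}\quad|\lambda_j(\bfm_k)|<1/k.\]
If $V_i\subset W_j$, then $\lambda_i-(c_i/c_j)\lambda_j\in L_S$, so $\lambda_i(\bfm_k)\to0$. Also $\Arg\zeta_i^{\bfm_k}\to0$. Therefore the maps $h_k=\alpha^{\bfm_k}$ tend to the identity on $W_j$.

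The vectors $(h_k-1)v\in W_j$ tend to $0$. They are non-zero by (A), and hence lie outside $V_{\gS}$. Apply Lemma \ref{concentrate} to them. Along a subsequence, we get $g_k=\alpha^{\bfn_k}$ with $\bfn_k\in U_{\epsilon/2}$ such that
\[w_k=g_k(h_k-1)v\longrightarrow w\neq0.\]
Both $w_k$ and $w$ lie in $W_j$, as this space is invariant. By compactness we may also assume that $\pi(g_kv)$ converges to some $y\in X$. For each fixed integer $l\geq1$,
\[h_k^lg_kv-g_kv=(1+h_k+\dots+h_k^{l-1})w_k\longrightarrow lw.\]
Since $l\bfm_k+\bfn_k\in U_\epsilon$ once $k\geq2l$, it follows that
\[y+l\pi(w)\in\overline{U_\epsilon.\pi(v)}\qquad\text{for all }l\geq1.\]

The closure of $\{l\pi(w):l\geq1\}$ is a closed subsemigroup of the compact group $X$, and hence a subgroup. It is infinite, because $\pi(w)$ is not a torsion point by (\ref{irrational}). Its identity component is the required subtorus.
\end{proof}

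\subsection{Density of the images of a subtorus}

We now use hypothesis (2).

\begin{lemma}\label{tori}
Let $T\subset X$ be a subtorus of positive dimension. Then $U_\epsilon.(y+T)$ is dense in $X$ for all $y\in X$ and $\epsilon>0$.
\end{lemma}

\begin{proof}
We argue by downward induction on $\dim T$. The case $T=X$ is trivial, so let $T\neq X$.

There are infinitely many distinct tori $\alpha^\bfn T$ with $\bfn\in U_{\epsilon/2}$. Otherwise, by Lemma \ref{cover}(i), the family $\{\alpha^\bfn T:\bfn\in B_1\}$ would have a finite number $N$ of members. Choose $\bfn\in B_{1/N}$ with $\alpha^\bfn$ totally irreducible. As $0,\bfn,\dots,N\bfn\in B_1$, two of the tori $T,\alpha^\bfn T,\dots,\alpha^{N\bfn}T$ coincide. A non-zero power of $\alpha^\bfn$ then preserves $T$, which is impossible.

Take $\bfn_k\in U_{\epsilon/2}$ such that the tori $T_k=\alpha^{\bfn_k}T$ are distinct. Along a subsequence, $\alpha^{\bfn_k}y$ converges to a point $y'$, and $T_k$ converges in the Hausdorff metric to a closed set $H$. Being a limit of subgroups, $H$ is a subgroup, and
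\[y'+H\subset\overline{U_{\epsilon/2}.(y+T)}.\]

The quotient $X/H$ is a torus, so it has a neighborhood of $0$ that contains no non-trivial subgroup. For large $k$ the image of $T_k$ lies in this neighborhood, which means that $T_k\subset H$. The identity component $T'$ of $H$ thus contains infinitely many subtori of dimension $\dim T$, and so $\dim T'>\dim T$. By induction, $U_{\epsilon/2}.(y'+T')$ is dense. By (\ref{compose}), it is contained in $\overline{U_\epsilon.(y+T)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{concentrate}, $\overline{U_{\epsilon/3}.A}$ contains $\pi(v)$ for a non-zero $v$ in some $W_j$. By Lemma \ref{progression} and (\ref{compose}), $\overline{U_{2\epsilon/3}.A}$ contains a translate of a subtorus of positive dimension. By Lemma \ref{tori} and (\ref{compose}), $\overline{U_\epsilon.A}=X$.
\end{proof}

\section{Proof of the main results}

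\subsection{Limit sets of points outside $Z$}

We apply Proposition \ref{key} first to a partial orbit, and then to its difference set.

\begin{lemma}\label{two}
Let $x\in X\setminus Z$.
\begin{enumerate}
\item[(i)] If $\Omega(x)$ meets $Z$, then $\Omega(x)=X$.
\item[(ii)] For every $z\in X$, there is a point $y$ with $y,y+z\in\Omega(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{limit}(ii), we may translate $x$ by an element of $Z$ and assume that $0\in\Omega(x)$. For every $\epsilon>0$, the set $U_\epsilon.x$ then contains points $\pi(v_k)$ with $v_k\to0$. The orbit of $x$ avoids $Z$, so $v_k\notin V_{\gS}$. By Proposition \ref{key}, $U_{2\epsilon}.x$ is dense. As $\epsilon$ is arbitrary, $\Omega(x)=X$.

(ii) Fix $\epsilon>0$. Since $U_\epsilon$ is infinite, there are distinct $\bfn_k\in U_\epsilon$ such that $\alpha^{\bfn_k}x$ converges. Put $D_k=\alpha^{\bfn_{k+1}}-\alpha^{\bfn_k}$, so that $D_kx=\pi(v_k)$ for some vectors $v_k\to0$. By (A), $D_k$ is a non-singular integer matrix. Hence
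\[x\in\pi(D_k^{-1}\bZ^d+D_k^{-1}v_k)\subset\pi(\bQ^d+D_k^{-1}v_k).\]
As $x\notin Z$ and $D_k^{-1}$ preserves $V_{\gS}$, we must have $v_k\notin V_{\gS}$. Proposition \ref{key} therefore applies to $A=U_\epsilon.x-U_\epsilon.x$. It shows that the compact set $\overline{U_{2\epsilon}.x}-\overline{U_{2\epsilon}.x}$, which contains $U_\epsilon.A$, is all of $X$.

Consequently the compact sets $\overline{U_{2\epsilon}.x}\cap(\overline{U_{2\epsilon}.x}-z)$ are non-empty for all $\epsilon>0$. They are nested, so they have a common point $y$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main'}]
Let $x\notin Z$. By Lemma \ref{two}(i), it is enough to show that $\Omega(x)$ meets $Z$. Suppose it does not. Following \cite{Bo94}, we claim that $\Omega(x)$ contains a translate of every finite set $F$ of torsion points with $0\in F$.

This is clear for $F=\{0\}$. Assume that $y+F\subset\Omega(x)$, and let $z$ be another torsion point. Lemma \ref{limit} gives
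\[\Omega(y)+F=\bigcup_{f\in F}\Omega(y+f)\subset\Omega(x).\]
In particular $y\in\Omega(y)\subset\Omega(x)$, so $y\notin Z$. By Lemma \ref{two}(ii), there is $y'$ with $y',y'+z\in\Omega(y)$. Then $y'+(F\cup\{z\})\subset\Omega(x)$, and the claim follows by induction.

Taking $F=\pi(q^{-1}\bZ^d)$ and letting $q\to\infty$, we find that the closed set $\Omega(x)$ is dense. Thus it contains $0\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\notin Z$, both assertions follow from Theorem \ref{main'}, because $U_\epsilon\subset G_\epsilon\subset B_\epsilon$.

Now let $x=x_*+\pi(v)$, where $x_*$ is a torsion point and $v\in V_{\gS}$. The orbit $E=\bZ^r.x_*$ is a finite set of torsion points. By (\ref{central}),
\[\bigcap_{\epsilon>0}\overline{G_\epsilon.x}\subset E+\pi(v),\]
which proves (ii).

For (i), fix $\epsilon>0$. Each $\lambda_i$ with $i\in\gS$ is bounded on $B_\epsilon$, so the maps $\alpha^\bfn$, $\bfn\in B_\epsilon$, are uniformly bounded on $V_{\gS}$. They cannot be uniformly bounded on $\bR^d$, since by Lemma \ref{cover}(ii) they form an infinite set of integer matrices. Hence $V_{\gS}\neq\bR^d$, and $B_\epsilon.x\subset E+\pi(\Delta)$ for some closed ball $\Delta$ in $V_{\gS}$. The set $E+\pi(\Delta)$ is compact and has Lebesgue measure zero, so $B_\epsilon.x$ is not dense.
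\end{proof}

\end{document}
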